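# Uniqueness and Optimality of Uncoded Schemes for Secure Source Broadcast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Shannon cipher broadcast system under list secrecy. Yu, Li and Li showed that a randomly permuted uncoded scheme is optimal under certain ordering conditions on the wiretapper's noise and distortion. They conjectured that these conditions are unnecessary when both legitimate users operate at their Shannon limits. We prove this conjecture for binary and Gaussian communication whenever the two users have different noise levels. The proof rests on a uniqueness theorem: up to the key and $o(n)$ further bits, every code that attains both limits asymptotically transmits an isometric image of the source. We also determine the exact dependence of the list rate on the key rate for arbitrary channels and arbitrary achievable distortions. Finally, we find the optimal list rate in a Gaussian regime away from the Shannon limits, where the uncoded scheme is strictly suboptimal.

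## I. Introduction

Uncoded transmission is optimal for a Gaussian source on a Gaussian channel [4] and for a uniform binary source on a binary symmetric channel (BSC) [5]. For one receiver it is far from unique. Separate coding is optimal too, and in the Gaussian case so is a continuum of hybrid schemes [6]. What distinguishes uncoded transmission is that it is optimal at all noise levels at once.

Schieler and Cuff [3] measured secrecy by the size of the list that a wiretapper needs in order to approximate the source. Yu, Li and Li extended this model to noisy channels [2] and to broadcast [1]. The main theorem of [1] states that an uncoded scheme preceded by a key-dependent permutation achieves the list rate

$$\min\{R_{\mathsf K}+R_{S|Z}(D_0),\,R_S(D_0)\}.\tag{1}$$

At the Shannon limits, [1, Thms. 4 and 10] prove (1) optimal only when some user's distortion lies between $D_0$ and the distortion that the wiretapper would get from unencrypted uncoded transmission. This excludes the natural case of a wiretapper with both a worse channel and a looser target. In [1, Remark 3] it is conjectured that the uncoded scheme is the only way to attain both limits, and hence that (1) is always optimal there. We know of no later progress on this conjecture.

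### A. Contributions

1. We show that each unit of key rate adds exactly one unit of list rate, until $R_S(D_0)$ is reached (Theorem 1). This extends the inner bound of [1] from symbol-by-symbol codes to all codes, removes its conditions on the source distribution, and adds a matching converse.
2. We prove the uniqueness conjecture (Theorem 2) and deduce that (1) is optimal at the Shannon limits for every wiretapper noise level and distortion (Theorem 3). In the binary case the wiretap channel may be any discrete memoryless channel.
3. We determine the optimal Gaussian list rate on a full-dimensional set of distortions above the Shannon limits (Theorem 4).

Several ingredients come from earlier work. The Chernoff argument for Theorem 1 is that of [3] and [1]. The use of a noisy copy of the source in broadcast converses is due to Reznic, Feder and Zamir [7]; see [8] for the binary case. Conditioning on weak Gaussian observations is the idea of stochastic localization, which was used to describe near-extremizers as mixtures in [15]. The passage from rotations to permutations is an argument of Friedgut–Kalai–Naor type [13].

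Section II formulates the problem. Sections III–V state the results, and Section VI concludes. Proofs are in the appendices.

## II. Problem Formulation

### A. Problem setup

Logarithms are natural, and $S,X,Y_1,Y_2,Z$ denote blocks of length $n$. The source $S$ is i.i.d. The key $K$ is independent of $S$ and uniform on $M=\lceil e^{nR_{\mathsf K}}\rceil$ values. A possibly stochastic encoder maps $(S,K)$ to the channel input $X$. User $i\in\{1,2\}$ forms $\hat S_i$ from $(Y_i,K)$, and the wiretapper forms a list $\mathcal L(Z)$. The distortions $d_{\mathsf B},d_{\mathsf E}$ are per-letter averages of finite nonnegative functions. All alphabets are standard Borel.

**Definition 1 ([1]).** The tuple $(R_{\mathsf K},R_{\mathsf L},D_0,D_1,D_2)$ is achievable if some sequence of codes satisfies, for every $\epsilon>0$,

$$\mathbb P[d_{\mathsf B}(S,\hat S_i)>D_i+\epsilon]\to0,\quad i=1,2,$$

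$$\sup_{|\mathcal L|\le e^{n(R_{\mathsf L}-\epsilon)}}\mathbb P\Big[\min_{\check s\in\mathcal L(Z)}d_{\mathsf E}(S,\check s)<D_0-\epsilon\Big]\to0 .$$

By a diagonal argument, it suffices to give a separate sequence of codes for each $\epsilon$. For fixed $D_0$ and achievable $(D_1,D_2)$, let $R^*_{\mathsf L}(R_{\mathsf K})$ be the supremum of achievable $R_{\mathsf L}$.

We write $R_S$ and $R_{S|Z}$ for the single-letter rate-distortion function and conditional rate-distortion function under $d_{\mathsf E}$. We assume throughout that $D_0>D_{\min}\triangleq\inf\{D:R_S(D)<\infty\}$.

### B. Binary and Gaussian systems

In the *binary system*, $S$ is uniform on $\{\pm1\}^n$ and both distortions are Hamming. User $i$ has a BSC$(p_i)$, with $0\le p_1<p_2<\frac12$. The wiretapper has any discrete memoryless channel with finite output alphabet. The Shannon limits are $D_i^*=p_i$. Let $\mathbb G_n$ be the group of signed permutation matrices. We write $H_2$ for binary entropy and $a\star b=a(1-b)+b(1-a)$.

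In the *Gaussian system* we scale the source variance and the power to one. Thus $S\sim\mathcal N(0,I)$, both distortions are squared error, and $\mathbb P[\|X\|^2>n(1+\epsilon)]\to0$ is required for every $\epsilon>0$. The users have noise variances $0<N_1<N_2$, and the wiretapper has noise variance $N_0\ge0$. The Shannon limits are $D_i^*=N_i/(1+N_i)$, and $C_i=\frac12\log(1+1/N_i)$. Here $\mathbb G_n$ is the orthogonal group.

## III. Permutation based Scheme for Arbitrary Codes

Take any keyless code and public transforms $\Psi_1,\dots,\Psi_M$, which are permutations or, for a Gaussian source, orthogonal matrices. The sender applies the keyless code to $\Psi_KS$, and each user applies $\Psi_K^{-1}$ to its reconstruction. The following theorem, proved in Appendix A, shows that this is an optimal use of the key.

**Theorem 1 (Value of the Key).** *Suppose that the wiretapper's reconstruction alphabet is finite, or that the source is Gaussian and both distortions are squared error. Then, for every channel and every achievable $(D_1,D_2)$,*

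$$R^*_{\mathsf L}(R_{\mathsf K})=\min\{R_{\mathsf K}+R^*_{\mathsf L}(0),\,R_S(D_0)\}.$$

*Remark 1.* A keyless symbol-by-symbol code has list rate $R_{S|Z}(D_0)$ [2], so Theorem 1 recovers (1). In [1, Thm. 2] the source must be countable, have finite entropy, and satisfy three tail conditions. None of these is needed here, because our analysis permutes the reconstruction instead of the source.

## IV. Communication at the Shannon Limits

### A. Uniqueness of the Uncoded Scheme

**Theorem 2 (Uniqueness).** *In the binary or Gaussian system, consider any sequence of codes, of any key rate, that meets the distortion constraints with $(D_1,D_2)=(D_1^*,D_2^*)$. There are sets $\mathcal F_{n,k}\subset\mathbb G_n$ with $\max_k\log|\mathcal F_{n,k}|=o(n)$ such that*

$$\min_{A\in\mathcal F_{n,K}}\tfrac1n\|X-AS\|^2\to0\quad\text{in probability}.$$

*Remark 2.* A single isometry per key would not suffice. The encoder could, for example, choose a random global sign and announce it in $\sqrt n$ channel uses.

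The proof, in Appendix C, probes the code with the artificial observations

$$X^{[t]}=\sqrt t\,X+G,\qquad S^{[t]}=\sqrt t\,S+G',$$

where $G,G'$ are standard Gaussian vectors independent of each other and of everything else. Define

$$\Gamma(t,s)=\tfrac1nI(S,X;X^{[t]},S^{[s]}),\qquad \kappa(\delta)=2\Gamma(\delta,\delta)-\Gamma(2\delta,0)-\Gamma(0,2\delta).$$

If $X$ is a fixed rotation of $S$, then $\Gamma$ depends only on $t+s$, and so $\kappa=0$. The first lemma is an approximate converse.

**Lemma 1.** *Let $S,X$ be random vectors in $\mathbb R^n$ with finite moments of all orders, and let $\delta>0$. There is $u\in(0,2\delta)$ such that, with $V=(X^{[u]},S^{[2\delta-u]})$, some orthogonal matrix $A=A(V)$ satisfies*

$$\tfrac1n\mathbb E\big\|X-\mathbb E[X|V]-A(S-\mathbb E[S|V])\big\|^2\le 2\sqrt{\kappa(\delta)}/\delta .$$

The second lemma shows that, under weak probes, an optimal code behaves like the uncoded one. Let $\iota(t)=\frac1nI(S;S^{[t]})$. In both systems $\iota(t)=\frac t2-\frac{t^2}4+O(t^3)$.

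**Lemma 2.** *Consider keyless codes with $\mathbb E\,d_{\mathsf B}(S,\hat S_i)\le D_i^*+o(1)$ for $i=1,2$, and with $\|X\|^2\le n(1+o(1))$ surely. For every sufficiently small fixed $t>0$,*

$$I(X;X^{[t]})=n\iota(t)+o(n),\tag{2}$$

$$\liminf_n\tfrac1nI(X^{[t]};S^{[t]})\ge \tfrac{t^2}{2}-O(t^3).\tag{3}$$

Lemma 1 is proved in Appendix B, and Lemma 2 in Appendices D and E.

### B. Optimality of the Uncoded Scheme

**Theorem 3 (Optimality).** *In the binary or Gaussian system with $(D_1,D_2)=(D_1^*,D_2^*)$, for all $R_{\mathsf K}\ge0$ and $D_0>0$,*

$$R^*_{\mathsf L}(R_{\mathsf K})=\min\{R_{\mathsf K}+R_{S|Z}(D_0),\,R_S(D_0)\},$$

*where $R_{S|Z}$ is evaluated with channel input $X=S$.*

The proof is in Appendix F. For a BSC$(p_0)$ wiretapper and $p_0,D_0\le\frac12$, the optimum is

$$\min\{R_{\mathsf K}+[H_2(p_0)-H_2(D_0)]^+,\ \log2-H_2(D_0)\}.$$

In the Gaussian system it is

$$\min\Big\{R_{\mathsf K}+\tfrac12\log^+\tfrac{N_0}{(1+N_0)D_0},\ \tfrac12\log^+\tfrac1{D_0}\Big\}.$$

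*Remark 3.* Take $p_1=0.05$, $p_2=0.1$, $p_0=D_0=0.3$ and no key. The outer bound of [1] permits $0.119$ bits, which is the full rate $R_S(D_0)$. Theorem 3 shows that the true value is $0$.

The hypothesis $p_1\neq p_2$ is necessary. With $p_1=p_2=0.1$ the system is point-to-point and degraded, and separate coding does attain $0.119$ bits [2].

## V. Gaussian Communication Above the Shannon Limits

When the distortions are relaxed, the scheme of [1] lowers its power to some $a<1$. It is better to spend the remaining power on a random index that selects the rotation of the analog layer. Superposing secrecy-coded and analog layers goes back to [16].

**Theorem 4.** *In the Gaussian system let $N_0\ge N_2$ and $0<a<1$, and suppose that*

$$D_2=\frac{N_2}{a+N_2},\qquad D_1\ge\frac{N_1}{a+N_1},\qquad 0<D_0\le D_2 .$$

*Then*

$$R^*_{\mathsf L}(R_{\mathsf K})=\min\Big\{R_{\mathsf K}+C_2-C_0+\tfrac12\log\tfrac{D_2}{D_0},\ \tfrac12\log\tfrac1{D_0}\Big\}.$$

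The proof is in Appendix G. The first term exceeds the corresponding term of [1, Thm. 5] by

$$\tfrac12\log\frac{(1+N_2)(a+N_0)}{(a+N_2)(1+N_0)},$$

which is positive whenever $N_0>N_2$. Hence the uncoded scheme is in general not optimal once the distortions are relaxed.

## VI. Concluding Remarks

Attaining the Shannon limit at two noise levels forces a code to be uncoded up to an isometry, and this determines its best possible secrecy. We have not determined the admissible region for all $(D_1,D_2)$. Theorem 1 reduces that problem exactly to its keyless case, which remains open outside the regimes treated here and in [1].

## Appendix A: Proof of Theorem 1

*Converse.* The lossy source coding theorem and the continuity of $R_S$ at $D_0$ give $R^*_{\mathsf L}\le R_S(D_0)$.

Now let a sequence of codes achieve $R_{\mathsf L}>R_{\mathsf K}$. Conditionally on $K=k$, let $\pi_n(k,\epsilon)$ be the sum of two quantities:

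- the probability of violating a distortion or input constraint by more than $\epsilon$;
- the best success probability, at distortion $D_0-\epsilon$, of a list of size $e^{n(R_{\mathsf L}-R_{\mathsf K}-2\epsilon)}$.

The union over $k$ of nearly best lists has size at most $e^{n(R_{\mathsf L}-\epsilon)}$ for large $n$. Hence $\mathbb E\pi_n(K,\epsilon)\to0$, and this remains true for some $\epsilon_n\to0$. Fixing keys $k_n$ with $\pi_n(k_n,\epsilon_n)\to0$ gives keyless codes of list rate $R_{\mathsf L}-R_{\mathsf K}$.

*Achievability.* Let $\Psi$ be a uniform permutation in the finite case, and a Haar orthogonal matrix in the Gaussian case. Write $B(\check s,D)=\{s:d_{\mathsf E}(s,\check s)\le D\}$.

**Lemma 3.** *Let $D>D_{\min}$ and $0<r<R_S(D)$. There are sets $T_n$, invariant under the transforms, with $\mathbb P[S\in T_n]\to1$ and*

$$\mathbb P[s\in B(\Psi\check s,D)]\le e^{-nr}$$

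*for all $s\in T_n$, all $\check s$, and all large $n$.*

*Proof.* In the Gaussian case take $T_n=\{s:|\|s\|^2/n-1|\le\gamma\}$ with $\gamma$ small. The vector $\Psi^{-1}s$ is uniform on a sphere. The ball cuts from this sphere a cap of relative area at most $(D/(1-\gamma))^{n/2}e^{o(n)}$.

In the finite case let $-\lambda\le0$ be a slope of $R_S$ at $D$. For a distribution $Q$ on the reconstruction alphabet $\check{\mathcal S}$ and a source letter $x$, put

$$f(x,Q)=-\log\sum_yQ(y)e^{-\lambda d_{\mathsf E}(x,y)}\ge0 .$$

The test channel proportional to $Q(y)e^{-\lambda d_{\mathsf E}(x,y)}$ shows that $\mathbb Ef(S_1,Q)\ge R_S(D)+\lambda D$ for every $Q$.

Fix $r<\tilde r<R_S(D)$, and let

$$T_n=\Big\{s:\min_Q\tfrac1n\sum_jf(s_j,Q)\ge\tilde r+\lambda D\Big\}.$$

Since $f$ is continuous in $Q$ on a compact simplex, $\min_Q\mathbb E\min\{f,b\}\to\min_Q\mathbb Ef$ as $b\to\infty$. The uniform law of large numbers, applied to $\min\{f,b\}$, therefore gives $\mathbb P[S\in T_n]\to1$.

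If $\check s$ has type $Q$, then $\Psi\check s$ is uniform on a type class whose $Q^n$-probability is at least $(n+1)^{-|\check{\mathcal S}|}$. By Chernoff's bound, the probability in the lemma is at most

$$(n+1)^{|\check{\mathcal S}|}e^{n\lambda D-\sum_jf(s_j,Q)}\le(n+1)^{|\check{\mathcal S}|}e^{-n\tilde r}.\qquad\blacksquare$$

Fix $D_{\min}<D<D'<D''<D_0$. Fix $0\le\rho<R^*_{\mathsf L}(0)$ and a keyless sequence of codes with list rate above $\rho$. If $R^*_{\mathsf L}(0)=0$, take $\rho=0$ and any keyless sequence meeting the distortion constraints. We may assume there are rates

$$0<r<\min\{R_{\mathsf K}+\rho,R_S(D_0)\},\qquad r<r'<R_S(D_0),$$

since otherwise there is nothing to prove. Take $T_n$ from Lemma 3 for $(D',r')$.

Choose a set $\mathcal C_n$ of centers with $\log|\mathcal C_n|=O(n)$ and the following property. Every ball of radius $D$ (respectively $D'$) that meets $T_n$ lies in a ball of radius $D'$ (respectively $D''$) centered in $\mathcal C_n$. In the finite case take all reconstructions. In the Gaussian case take a net of a Euclidean ball of radius $O(\sqrt n)$.

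For each $z$, restrict the keyless posterior $P_{S|Z=z}$ to $T_n$. As long as some $B(c,D'')$ with $c\in\mathcal C_n$ has remaining mass above $e^{-n\rho}$, delete the first such ball. The deleted centers form a list of size at most $e^{n\rho}$, which is empty if $\rho=0$. Thus the expected deleted mass tends to zero. The remaining measure $\nu_z$ satisfies $\nu_z(B(\check s,D'))\le e^{-n\rho}$ for every $\check s$.

Now use the scheme of Section III with independent copies $\Psi_k$ of $\Psi$. The pair $(\Psi_KS,Z)$ has the keyless law and is independent of $K$, so the users' distortions and the input law are unchanged. Let $E$ be the event that $\Psi_KS$ lies in the undeleted part of $T_n$. Then $\mathbb P[E]\to1$, and

$$\mathbb P[S\in B(c,D'),E\mid Z=z]=\frac1M\sum_{k=1}^M\nu_z\big(B(\Psi_kc,D')\big).$$

As functions of the random transforms, the summands are i.i.d., lie in $[0,e^{-n\rho}]$, and have mean at most $e^{-nr'}$. By Chernoff's bound, for large $n$ their average exceeds $e^{-nr}$ with probability at most

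$$\big(e^{1-n(r'-r)}\big)^{e^{n(R_{\mathsf K}+\rho-r)}}.$$

This is doubly exponentially small, so we may take a union bound over $\mathcal C_n$. The law of $Z$ does not depend on the transforms. Hence some fixed choice of them makes all these averages at most $e^{-nr}$, outside a set of $z$ of vanishing probability.

Any list of size $e^{n(r-\epsilon)}$ then reaches distortion $D$ with probability at most $e^{-n\epsilon}+o(1)$. Letting $D$, $\rho$ and $r$ approach their limits completes the proof. $\blacksquare$

## Appendix B: Proof of Lemma 1

We use the following formula of Payaró and Palomar [9]. If the coordinates of a vector $\xi$ are observed as $\sqrt{t_j}\,\xi_j+G_j$, then the input-output mutual information satisfies

$$\frac{\partial^2I}{\partial t_j\partial t_l}=-\tfrac12\mathbb E\big[\operatorname{Cov}(\xi_j,\xi_l\mid\text{observation})^2\big].$$

Let $\varphi(u)=\Gamma(u,2\delta-u)$, and let $\Phi_{XX},\Phi_{XS},\Phi_{SS}$ be the blocks of the conditional covariance of $(X,S)$ given $V$. Then

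$$-\varphi''(u)=\frac{\mathbb E\Lambda}{2n},\qquad \Lambda=\|\Phi_{XX}\|_F^2+\|\Phi_{SS}\|_F^2-2\|\Phi_{XS}\|_F^2 .$$

We have $\kappa(\delta)=\int_0^{2\delta}\min\{u,2\delta-u\}(-\varphi''(u))\,du$, and the weight integrates to $\delta^2$. So some $u$ satisfies $\mathbb E\Lambda\le2n\kappa(\delta)/\delta^2$.

Take a measurable singular value decomposition $\Phi_{XS}=\sum_j\mu_jv_jw_j^{\mathsf T}$. Put

$$A=\sum_jv_jw_j^{\mathsf T},\qquad m_j=\tfrac12\big(v_j^{\mathsf T}\Phi_{XX}v_j+w_j^{\mathsf T}\Phi_{SS}w_j\big).$$

Then $2(m_j-\mu_j)=\operatorname{Var}(v_j^{\mathsf T}X-w_j^{\mathsf T}S\mid V)\ge0$. Since also $\mu_j\ge0$,

$$\sum_j(m_j-\mu_j)^2\le\sum_j(m_j^2-\mu_j^2)\le\Lambda/2 .$$

Conditionally on $V$, the mean of the squared norm in the lemma equals $2\sum_j(m_j-\mu_j)$, which is at most $\sqrt{2n\Lambda}$. Jensen's inequality finishes the proof. $\blacksquare$

## Appendix C: Proof of Theorem 2

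*Step 1: Reductions.* By Markov's inequality, there are sets of keys with probability tending to one such that every sequence $k_n$ chosen from them gives keyless codes meeting the constraints.

For a keyless code, consider the infimum of those $\epsilon$ for which some $\mathcal F\subset\mathbb G_n$ with $\log|\mathcal F|\le n\epsilon$ satisfies

$$\mathbb P\Big[\min_{A\in\mathcal F}\|X-AS\|^2>n\epsilon\Big]\le\epsilon.$$

The keyless theorem says that this quantity tends to zero. Applying it to the worst admissible $k_n$ gives the general theorem. So we assume that there is no key.

In the Gaussian system, replace $X$ by $0$ when $\|X\|^2>n(1+\epsilon_n)$, where $\epsilon_n\to0$ slowly. This alters the code with vanishing probability. Also project each $\hat S_i$ onto the ball of radius $\sqrt{2n}$. This does not increase the error when $\|S\|^2\le2n$, and it makes the distortion uniformly integrable. The hypotheses of Lemma 2 now hold in both systems.

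*Step 2: An orthogonal matrix.* We have

$$n\Gamma(\delta,\delta)=I(X;X^{[\delta]})+I(S;S^{[\delta]})-I(X^{[\delta]};S^{[\delta]}).$$

Lemma 2 therefore gives

$$\limsup_n\kappa(\delta)\le2\big(2\iota(\delta)-\iota(2\delta)\big)-\delta^2+O(\delta^3)=O(\delta^3).$$

The variable $V$ of Lemma 1 satisfies $I(S,X;V)\le n\delta(1+o(1))$. Let $\delta=\delta_n\to0$ slowly, and write $\bar S=\mathbb E[S|V]$ and $\bar X=\mathbb E[X|V]$. Then

$$I(S,X;V)=o(n),\qquad\mathbb E\|X-\bar X-A(S-\bar S)\|^2=o(n).$$

Both sources are 1-subgaussian, so $\mathbb E\|\bar S\|^2\le2I(S;V)=o(n)$. Hence $\mathbb E\|S-\bar S\|^2=n-o(n)$, and the triangle inequality gives $\mathbb E\|X-\bar X\|^2\ge n-o(n)$. The power bound then forces $\mathbb E\|\bar X\|^2=o(n)$. Consequently

$$\mathbb E\|X-A(V)S\|^2=o(n).\tag{4}$$

*Step 3: A signed permutation in the binary system.* Marton's inequality [14] states that any law $\mu$ on $\{\pm1\}^n$ can be coupled to the uniform law with expected Hamming distance at most $\sqrt{nD(\mu\|\mathrm{unif})/2}$. Apply it conditionally on $V$. This gives a uniform $S'$, independent of $V$, with $\mathbb E\|S-S'\|^2=o(n)$.

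Write $A=(a_{jl})$ and $\zeta=AS'$. Since $X\in\{\pm1\}^n$, (4) implies $\sum_j\mathbb E(|\zeta_j|-1)^2=o(n)$. The Cauchy–Schwarz and Khintchine inequalities give, for an absolute constant $c$,

$$2\Big(1-\sum_la_{jl}^4\Big)=\mathbb E[(\zeta_j^2-1)^2\mid V]\le c\sqrt{\mathbb E[(|\zeta_j|-1)^2\mid V]} .$$

Put $b_j=1-\max_la_{jl}^2$. Since $b_j\le1-\sum_la_{jl}^4$, it follows that $\sum_j\mathbb Eb_j=o(n)$.

Columns of $A$ have unit norm, so the rows with $b_j<\frac12$ attain their maxima in distinct columns. Let $\Pi(V)$ be a signed permutation that matches the positions and signs of those maxima. Row $j$ of $A-\Pi$ has squared norm at most $8b_j$. Therefore

$$\mathbb E\|(A-\Pi)S'\|^2=\mathbb E\|A-\Pi\|_F^2=o(n),$$

and (4) holds with $\Pi$ in place of $A$. In both systems we may now assume that $A(V)\in\mathbb G_n$.

*Step 4: A subexponential family.* Let $\imath=\log(dP_{V|SX}/dP_V)$, so that $\mathbb E\imath^+\le I(S,X;V)+1=o(n)$. Choose $\gamma_n\to\infty$ with $\gamma_n=o(n)$, and $\epsilon_n\to0$, such that with probability tending to one

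$$\imath\le\gamma_n\quad\text{and}\quad\|X-A(V)S\|^2\le n\epsilon_n.$$

With probability tending to one over $(S,X)$, the set of $v$ satisfying both inequalities has conditional probability at least $\frac12$. It then has $P_V$-probability at least $\frac12e^{-\gamma_n}$.

A collection of $\lceil e^{2\gamma_n}\rceil$ independent samples from $P_V$ misses such a set with probability at most $\exp(-\frac12e^{\gamma_n})$. Fix a good collection, and let $\mathcal F$ consist of the corresponding matrices. $\blacksquare$

## Appendix D: Proof of Lemma 2 (Gaussian System)

Let $\mathcal E(\cdot)=e^{2h(\cdot)/n}/(2\pi e)$ denote entropy power, conditional or unconditional. Put $Y(N)=X+\sqrt N\,G$.

The rate-distortion converse gives $I(X;Y_1)\ge I(S;Y_1)\ge nC_1-o(n)$. The entropy power inequality and the power bound then yield

$$\mathcal E(Y(N))\to1+N\qquad(N\ge N_1).\tag{5}$$

This proves (2) for $t\le1/N_1$.

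Let $W=S^{[t]}$. Estimating $W$ by $\sqrt t\,\hat S_2$ gives

$$I(W;Y_2)\ge\tfrac n2\log\frac{1+t}{1+tD_2^*}-o(n).$$

Together with (5), this implies

$$\mathcal E(Y_2|W)\le N_2+\tfrac1{1+t}+o(1).\tag{6}$$

A weighted average of $\hat S_1$ and $W/\sqrt t$ estimates $S$ with mean squared error at most $(1/D_1^*+t)^{-1}+o(1)$. Hence

$$I(S;Y_1|W)\ge\tfrac n2\log\frac{1/D_1^*+t}{1+t}-o(n).$$

Since $h(Y_1|W)\ge h(Y_1|X)+I(S;Y_1|W)$, we obtain

$$\mathcal E(Y_1|W)\ge N_1+\tfrac1{1+t}-o(1).\tag{7}$$

Costa's theorem [10] states that $N\mapsto\mathcal E(Y(N))$ is concave for any input. The function $N\mapsto\mathcal E(Y(N)|W)$ is a geometric mean of such functions, so it is concave too. Extrapolating from (6) and (7) gives

$$\mathcal E(Y(N)|W)\le N+\tfrac1{1+t}+o(1)\qquad(N\ge N_2).$$

Take $N=1/t\ge N_2$ and use (5). This gives

$$\tfrac1nI(X^{[t]};S^{[t]})\ge\tfrac12\log\Big(1+\frac{t^2}{1+2t}\Big)-o(1),$$

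which proves (3). $\blacksquare$

## Appendix E: Proof of Lemma 2 (Binary System)

For $0<\tau<\frac12$, let $F(x)=H_2(\tau\star H_2^{-1}(x))$. Mrs. Gerber's Lemma [11] states that $F$ is convex and that

$$H(\tilde B|W)\ge nF\big(H(B|W)/n\big)$$

whenever $\tilde B$ is the BSC$(\tau)$ output of a binary vector $B$. Being analytic and not affine, $F$ is strictly convex. For $0<a<\frac12$,

$$F'(H_2(a))=(1-2\tau)\frac{H_2'(a\star\tau)}{H_2'(a)}<1 .$$

In place of Costa's theorem, we show that near-equality at one noise level persists at all noise levels.

**Lemma 4.** *Let $0<a,\tau<\frac12$. Suppose that*

$$H(B|W)=nH_2(a)+o(n),\qquad H(\tilde B|W)\le nH_2(a\star\tau)+o(n).$$

*Then for every $\tau'\in[0,\frac12]$, the BSC$(\tau')$ output $B'$ of $B$ satisfies $H(B'|W)\le nH_2(a\star\tau')+o(n)$.*

*Proof.* Let $P_j=\mathbb P[B_j=1|B^{j-1},W]$ and $\tilde P_j=\mathbb P[B_j=1|\tilde B^{j-1},W]$. Then $\tilde P_j=\mathbb E[P_j|\tilde B^{j-1},W]$. For $J$ uniform on $\{1,\dots,n\}$,

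$$\tfrac1nH(\tilde B|W)=\mathbb EH_2(\tau\star\tilde P_J)\ge\mathbb EF(H_2(P_J))\ge F(\mathbb EH_2(P_J))=H_2(a\star\tau)+o(1).$$

By hypothesis, both inequalities are tight up to $o(1)$. Strong concavity of $H_2$ gives $\mathbb E(P_J-\tilde P_J)^2\to0$. Strict convexity of $F$ gives $\min\{P_J,1-P_J\}\to a$ in probability.

Let $\sigma_j$ and $\tilde\sigma_j$ be the signs of $P_j-\frac12$ and $\tilde P_j-\frac12$, with ties resolved as $+1$. Then $\mathbb P[B_J\ne\sigma_J]\to a$. Since $a<\frac12$, also $\mathbb P[\sigma_J\ne\tilde\sigma_J]\to0$. The vector $\tilde\sigma$ is a function of $(\tilde B,W)$, so Fano's inequality gives $H(\sigma|\tilde B,W)=o(n)$.

Put $r=H(\sigma|W)/n$. As $\sigma$ is a function of $(B,W)$, we have $H(B|\sigma,W)=H(B|W)-nr$. Mrs. Gerber's Lemma and the tangent to $F$ at $H_2(a)$ now give

$$\tfrac1nH(\tilde B|W)=r+\tfrac1nH(\tilde B|\sigma,W)-o(1)\ge H_2(a\star\tau)+r\big(1-F'(H_2(a))\big)-o(1).$$

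Thus $r\to0$. Finally,

$$H(B'|W)\le nr+H(B'|\sigma)\le nH_2(a\star\tau')+o(n).\qquad\blacksquare$$

The capacity bound and the rate-distortion converse give

$$n(\log2-H_2(p_1))\ge I(X;Y_1)\ge I(S;Y_1)\ge n(\log2-H_2(p_1))-o(n).\tag{8}$$

In particular, $H(Y_1)=n\log2-o(n)$ and $H(S|Y_1)\ge nH_2(p_1)$.

Let $W$ be the BSC$(q)$ output of $S$, where $0<q<\frac12$. The estimate $\hat S_i$ is within expected distortion $q\star p_i+o(1)$ of $W$, so

$$H(Y_i|W)\le n\log2-I(W;\hat S_i)\le nH_2(q\star p_i)+o(n).$$

In the other direction, Mrs. Gerber's Lemma gives

$$H(Y_1|W)=H(W|Y_1)-o(n)\ge nH_2(q\star p_1)-o(n).$$

Only the marginal channels matter, so we may regard $Y_2$ as a degraded version of $Y_1$. Apply Lemma 4 with $B=Y_1$ and $a=q\star p_1$. For every $p\in[p_1,\frac12]$, the BSC$(p)$ output $Y$ of $X$ has $H(Y)\ge H(Y_1)$, and hence

$$I(W;Y)\ge n\big(\log2-H_2(q\star p)\big)-o(n).\tag{9}$$

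It remains to pass to Gaussian probes. We use the less-noisy comparison of symmetric channels (compare [12]) and include its short proof. Put

$$\psi(\theta)=\log2-H_2\Big(\frac{1-\theta}2\Big)=\sum_{k\ge1}\frac{\theta^{2k}}{2k(2k-1)},\qquad \frac{\theta^2}2\le\psi(\theta)\le\theta^2\log2 .$$

For a random $\Theta\in[0,1]$, let $B^\Theta$ be the output of the memoryless channel that draws $\Theta$, reveals it, and acts as a BSC$(\frac{1-\Theta}2)$. For side information $U$ independent of the channel noise, define

$$\Delta_\Theta(B|U)=n\mathbb E\psi(\Theta)-I(B;B^\Theta|U)\ge0.$$

Then $I(U;B^\Theta)=\Delta_\Theta(B|U)-\Delta_\Theta(B)$, and $\Delta_\Theta(S)=0$.

**Lemma 5.** *If $\mathbb E\psi(m\Theta)\ge\mathbb E\psi(m\Theta')$ for all $m\in[0,1]$, then $\Delta_\Theta(B|U)\ge\Delta_{\Theta'}(B|U)$.*

*Proof.* Change the channel one coordinate at a time. Let $m$ be the conditional mean of that input coordinate given $U$ and all other outputs. The coordinate contributes $\mathbb E\psi(\Theta)-\mathbb E\psi(m\Theta)$ to the mutual information. Replacing $\Theta$ by $\Theta'$ there lowers $\Delta$ by $\mathbb E\psi(m\Theta)-\mathbb E\psi(m\Theta')\ge0$. $\blacksquare$

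On binary inputs, the probe of strength $t$ is such a channel, with $\Theta=|\tanh(t+\sqrt t\,G_1)|$ for a standard normal $G_1$. Thus $\iota(t)=\mathbb E\psi(\Theta)$, and $\eta\triangleq\mathbb E\Theta^2=t+O(t^2)$.

Let $\theta_1=1-2p_1$, and take $t$ so small that $2\eta\log2\le\theta_1^2$. The bounds on $\psi$ and Jensen's inequality give

$$\psi(m\theta_1)\ge\mathbb E\psi(m\Theta)\ge\psi(m\sqrt\eta).$$

By Lemma 5 and (8), $\Delta_\Theta(X)\le\Delta_{\theta_1}(X)=o(n)$. This is (2).

Write $\theta=\sqrt\eta\le\theta_1$. Applying Lemma 5 twice,

$$I(S^\Theta;X^\Theta)=\Delta_\Theta(S|X^\Theta)\ge I(S^\theta;X^\Theta)=\Delta_\Theta(X|S^\theta)-o(n)\ge I(S^\theta;X^\theta)-o(n).$$

By (9) with $q=p=\frac{1-\theta}2$, the right side is at least $n\psi(\eta)-o(n)\ge n\eta^2/2-o(n)$. This is (3). $\blacksquare$

## Appendix F: Proof of Theorem 3

Achievability is (1), and $R^*_{\mathsf L}\le R_S(D_0)$ is part of Theorem 1. For the remaining bound, take any sequence of codes meeting the distortion constraints, and let $\mathcal F_{n,k}$ be as in Theorem 2. Fix $0<D<D_0$.

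We first construct a list $\mathcal L_0(Z)$ of size $e^{nR_{S|Z}(D)+o(n)}$ that approximates the *channel input* $X$ within distortion $D+o(1)$, with probability tending to one.

In the binary system, $AS$ is uniform for each fixed $A\in\mathbb G_n$. Hoeffding's inequality, a union bound over $\mathcal F_{n,K}$, and Theorem 2 show that the type of $X$ tends to the uniform distribution. The joint type of $(X,Z)$ therefore tends to the single-letter law of the uncoded scheme. We obtain $\mathcal L_0(Z)$ from the type covering lemma [17], applied on each set of positions where $Z$ takes a given value.

In the Gaussian system, the power constraint gives, with probability tending to one,

$$\Big\|X-\frac Z{1+N_0}\Big\|^2\le n\Big(\frac{N_0}{1+N_0}+o(1)\Big).$$

We obtain $\mathcal L_0(Z)$ by covering this ball with balls of radius $\sqrt{nD}$.

The wiretapper now outputs

$$\mathcal L(Z)=\{A^{-1}x:\ x\in\mathcal L_0(Z),\ A\in\mathcal F_{n,k},\ 1\le k\le M\}.$$

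This list has rate at most $R_{\mathsf K}+R_{S|Z}(D)+o(1)$. Each $A$ is an isometry. So by Theorem 2 and the triangle inequality, the list approximates $S$ within $D+o(1)$ with probability tending to one. Hence $R^*_{\mathsf L}\le R_{\mathsf K}+R_{S|Z}(D)$. Letting $D\uparrow D_0$ completes the proof. $\blacksquare$

## Appendix G: Proof of Theorem 4

The converse is the outer bound [1, Thm. 9] for user 2, which is exactly the stated expression when $N_0\ge N_2$ and $D_0\le D_2$.

Put $R_c=\frac12\log\frac{1+N_2}{a+N_2}=C_2-R_S(D_2)$. By Theorem 1, it suffices to prove that

$$R^*_{\mathsf L}(0)\ge R_S(D_0)-[C_0-R_c]^+ .\tag{10}$$

Fix $0<R<R_c$. Draw $L=\lceil e^{nR}\rceil$ independent pairs $(c_j,A_j)$, where $c_j\sim\mathcal N(0,(1-a)I)$ and $A_j$ is an independent Haar orthogonal matrix. Put $x_j(s)=c_j+\sqrt a\,A_js$. The sender privately chooses a uniform index $J$ and transmits $X=x_J(S)$.

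Averaged over the codebook, $X$ is standard Gaussian, so the power constraint holds. User $i$ sees $c_J$ in white Gaussian noise of variance $a+N_i$, and can decode $J$ because $R<R_c$. The user then subtracts $c_J$, inverts $A_J$, and estimates $S$ linearly with distortion $N_i/(a+N_i)$.

Let $\phi$ be the density of the wiretapper's noise. Given the codebook, $Z$ has conditional density

$$p(z|s)=\frac1L\sum_j\phi(z-x_j(s)).$$

Let $q_s$ be its average over the codebook, and let $q=\mathbb Eq_S$, which is the $\mathcal N(0,(1+N_0)I)$ density. For an independent copy $S'$ of $S$, convexity of relative entropy gives

$$\mathbb ED(q_S\|q)\le\frac{a\,\mathbb E(\|S\|-\|S'\|)^2}{2(1-a+N_0)}=O(1).$$

Fix $\gamma>0$. Each of the following bounds holds with probability tending to one:

- $q_S(Z)\le e^{n\gamma}q(Z)$, by the last display;
- $\phi(Z-X)\le e^{n(C_0+\gamma)}q(Z)$, by the law of large numbers;
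- $L^{-1}\sum_{j\ne J}\phi(Z-x_j(S))\le e^{n\gamma}q_S(Z)$, by Markov's inequality, since the unused pairs are independent of $(S,Z)$.

Hence, with probability tending to one,

$$p(Z|S)\le e^{n(\ell+3\gamma)}q(Z),\qquad \ell=[C_0-R]^+.$$

Fix codebooks for which this bound and the users' constraints all hold with probability tending to one.

By Lemma 3 and rotation invariance, there are sets $T_n$ with $\mathbb P[S\in T_n]\to1$ such that $\mathbb P[S\in T_n\cap B(\check s,D_0)]\le e^{-n(R_S(D_0)-\gamma)}$ for all $\check s$. Change measure from $P_S\,p(z|s)$ to $P_S\,q(z)$. A list of size $e^{nr}$ then succeeds with probability at most

$$e^{n(r+\ell+4\gamma-R_S(D_0))}+o(1).$$

Letting $\gamma\downarrow0$ and $R\uparrow R_c$ proves (10). $\blacksquare$
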